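\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{exs}{Examples}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\E}{\operatorname{\bf E}}
\newcommand{\cV}{\mathcal V}
\newcommand{\bc}{\mathbf c}
\newcommand{\bX}{\mathbf X}
\newcommand{\fl}[1]{\left\lfloor#1\right\rfloor}

\numberwithin{equation}{section}

\begin{document}

\title[The joint central limit theorem for the sum-of-digits function]
{A Short Proof of the Joint Central Limit Theorem for the Sum-of-Digits
Function, and of the Asymptotic Divisibility of Catalan-like Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Drmota and
Krattenthaler that the base-$q$ digit sums of $A_1n,\dots,A_dn$ are
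jointly asymptotically normal. The moment generating function is
evaluated one digit at a time, by a Taylor expansion of order two. The
same computation gives the covariance matrix, for all bases and all
multipliers. As an application, we recover their divisibility theorem
for Catalan-like sequences, with an exceptional set of size
$O(N^{1-\delta})$.
\end{abstract}

\maketitle

\section{Introduction}

A fixed prime $p$ divides almost all {\it Catalan numbers}
$\frac1{n+1}\binom{2n}n$; see Burns \cite{Burns}. Facts of this kind
are statements about digits. If $v_p$ is the {\it $p$-adic valuation}
and $s_q$ is the {\it sum of digits} in base~$q$, then Legendre's
formula says that
\begin{equation}\label{eq:Leg}
v_p(n!)=\sum_{k\ge1}\fl{\frac n{p^k}}=\frac{n-s_p(n)}{p-1}.
\end{equation}
Quotients of factorials therefore lead to the problem of finding the
distribution of
\begin{equation}\label{eq:vector}
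\big(s_q(A_1n),\dots,s_q(A_dn)\big),\qquad 0\le n<N,
\end{equation}
for fixed positive integers $A_1,\dots,A_d$.

In base~$2$, a central limit theorem for \eqref{eq:vector} is due to
Schmidt \cite{Schmidt}, and a local one to Schmid \cite{Schmid}. Their
methods involve matrix generating functions and Markov chains (see the
survey \cite{CHZ}). Steiner \cite{Steiner} used a Markov chain to treat
the joint distribution of $q$-additive functions along polynomial
sequences. Drmota and Krattenthaler \cite{DK} proved the central limit
theorem for \eqref{eq:vector} in every base, and found the covariance
matrix when $q$ is a prime dividing none of the~$A_j$. Their proof has
two separate parts. Normality is taken from the limit theorem of Kropf
and Wagner \cite{KW} for quasi-additive functions. The covariances are
then computed from the joint frequencies of pairs of digits, by the
smoothing, exponential sum and discrepancy method of Bassily and
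K\'atai~\cite{BK}.

\medskip

Our main purpose is to replace both parts by one short computation.
This is done in Section~\ref{sec:clt} (see Theorem~\ref{thm:clt}). We
insert into the moment generating function a weight close to~$1$,
chosen so that each new digit multiplies the weighted sum by the same
factor, up to an error of third order. No central limit theorem is
assumed, not even the one for independent variables, and no spectral
theory, martingale theory or equidistribution estimate is needed. Apart
from calculus, we use only Parseval's identity and the continuity
theorem for moment generating functions.

The ideas have classical sources. We write digit sums as sums of the
type $\sum_k f(q^kx)$, whose asymptotic normality and variance formula,
for random real~$x$, go back to Fortet \cite{Fortet} and Kac \cite{Kac}.
The equation in Lemma~\ref{lem:poisson} is the one behind Gordin's
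method \cite{Gordin}. Our weight is the second-order approximation to
the eigenfunction in the spectral method of Nagaev \cite{Nagaev} (see
\cite{RE} for maps of an interval), and it is built like the perturbed
test functions of \cite{PSV}. As in the Collatz--Wielandt bounds for
positive matrices, positivity makes an approximate eigenfunction
sufficient. None of these results is used below. What we contribute is
their reduction to a direct argument on the integers $n<N$.

In Section~\ref{sec:cat} we deduce the second theorem of \cite{DK},
which says that almost all terms of a ``Catalan-like'' sequence are
divisible by any fixed integer (see Theorem~\ref{thm:cat} and
Corollary~\ref{cor:cat}). The bound $O(N/\sqrt{\log N})$ given there
for the number of exceptions becomes $O(N^{1-\delta})$.

\section{The central limit theorem}\label{sec:clt}

Fix an integer $q\ge2$. We write $\E_N$ for the average over
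$0\le n<N$, and we put $\ell=\log_qN$. Classically, $s_q(n)$ is
approximately normal with mean $\frac{q-1}2\ell$ and variance
$\frac{q^2-1}{12}\ell$. The joint version involves the function
\[
\rho(a/b)=\frac{\gcd(a,b)^2}{ab}\qquad(a,b\text{ positive integers}),
\]
which depends only on the ratio $a/b$ and satisfies
$\rho(a/b)=\rho(b/a)$.

\begin{theo}\label{thm:clt}
For any positive integers $A_1,\dots,A_d$, the vector
\[
\bX_N=\frac1{\sqrt\ell}
\Big(s_q(A_jn)-\frac{q-1}2\,\ell\Big)_{1\le j\le d},
\qquad 0\le n<N,
\]
converges as $N\to\infty$, in distribution and with all moments, to a
centred Gaussian vector. Its covariance matrix $\Sigma$ is positive
semi-definite and has the entries
\begin{equation}\label{eq:Sigma}
\Sigma_{ij}=\frac{(q-1)^2}{12}\sum_{k\in\mathbb Z}\rho(q^kA_i/A_j).
\end{equation}
If all $A_j$ are coprime to $q$, in particular if $q$ is a prime
dividing none of them, then
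\begin{equation}\label{eq:coprime}
\Sigma_{ij}=\frac{q^2-1}{12}\,\frac{\gcd(A_i,A_j)^2}{A_iA_j}.
\end{equation}
\end{theo}

This contains \cite[Theorem~1]{DK}, where \eqref{eq:coprime} is stated
for prime~$q$.

Let $\{x\}$ denote the fractional part of~$x$. The $k$-th digit from
the right of an integer $m\ge0$ is $q\{m/q^k\}-\{m/q^{k-1}\}$. Summing
over $k\ge1$ gives
\begin{equation}\label{eq:saw}
s_q(m)=(q-1)\sum_{k\ge1}\{m/q^k\}.
\end{equation}
We shall therefore study sums of the form
\[
f_L(n)=\sum_{k=1}^Lf(n/q^k).
\]
Here $f$ belongs to the algebra $\cV$ of real functions of period~$1$
whose total variation $V(f)$ on $[0,1)$ is finite. Functions in $\cV$
are bounded. All integrals are over $[0,1]$.

Placing a new digit $a$ in front of a number $n<q^L$ changes
$x=n/q^L$ into $(x+a)/q$. Averaging over this digit is the operator
\[
Tg(x)=\frac1q\sum_{a=0}^{q-1}g\Big(\frac{x+a}q\Big).
\]
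The substitution $y=(x+a)/q$ shows that, for $f,g\in\cV$,
\begin{equation}\label{eq:adj}
\int f(x)\,Tg(x)\,dx=\int f(qy)\,g(y)\,dy.
\end{equation}
In particular, $T$ preserves integrals.

\begin{lemma}\label{lem:poisson}
For $g\in\cV$, the series $h=\sum_{k\ge1}T^k\big(g-\int g\big)$
converges uniformly, its sum lies in~$\cV$, and $T(g+h)=h+\int g$.
\end{lemma}

\begin{proof}
Since $T$ fixes constants, we may assume that $\int g=0$. The $q$ maps
$x\mapsto(x+a)/q$ send $[0,1)$ increasingly onto disjoint subintervals
of $[0,1)$, so $V(Tg)\le V(g)/q$. A function with integral zero is
bounded by its variation. Hence
$\sup|T^kg|\le V(T^kg)\le q^{-k}V(g)$, which gives the first two
claims. The third follows by applying $T$ term by term.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:mgf}
Let $f\in\cV$ have integral zero, and put
\[
\sigma^2=\int f(x)^2\,dx+2\sum_{k\ge1}\int f(q^kx)f(x)\,dx.
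\]
There is a $z_0>0$ such that, uniformly for real $|z|\le z_0$ and
$L\ge0$,
\[
\E_{q^L}e^{zf_L}=\exp\Big(\tfrac12\sigma^2z^2L+O\big(|z|^3L+|z|\big)\Big).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:poisson} to $f$, obtaining $h=\sum_{k\ge1}T^kf$.
By \eqref{eq:adj}, we have $\int(f^2+2fh)=\sigma^2$. Apply the lemma
again to $f^2+2fh$, obtaining~$H$. Thus
\[
T(f+h)=h,\qquad T(f^2+2fh+H)=H+\sigma^2.
\]
Our weight is $u=1+zh+\frac12z^2H$. For small $|z|$ it is positive and
equal to $e^{O(|z|)}$. This estimate and the following ones are uniform
on $[0,1)$, because $f$, $h$ and $H$ are bounded. Taylor's formula gives
\[
e^{zf}u=1+z(f+h)+\tfrac12z^2(f^2+2fh+H)+O(|z|^3),
\]
and therefore
\begin{equation}\label{eq:step}
T(e^{zf}u)=u+\tfrac12\sigma^2z^2+O(|z|^3)
=u\,\exp\big(\tfrac12\sigma^2z^2+O(|z|^3)\big).
\end{equation}

Now let
\[
M_L=q^{-L}\sum_{0\le n<q^L}e^{zf_L(n)}\,u(n/q^L).
\]
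Write each integer in $[0,q^{L+1})$ as $n+aq^L$, with $0\le n<q^L$ and
$0\le a<q$. With $x=n/q^L$, we have
$f_{L+1}(n+aq^L)=f_L(n)+f\big(\frac{x+a}q\big)$. Summing over $a$
first, we get
\[
M_{L+1}=q^{-L}\sum_{0\le n<q^L}e^{zf_L(n)}\,\big(T(e^{zf}u)\big)(n/q^L).
\]
All terms are positive, so \eqref{eq:step} yields
\[
M_{L+1}=M_L\exp\big(\tfrac12\sigma^2z^2+O(|z|^3)\big),
\]
with an implied constant independent of~$L$. Iterate this, and note
that $u=e^{O(|z|)}$ gives both $M_0=e^{O(|z|)}$ and
$M_L=e^{O(|z|)}\E_{q^L}e^{zf_L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Fix $\bc=(c_1,\dots,c_d)\in\mathbb R^d$, let $\psi(x)=\{x\}-\frac12$,
and put
\begin{equation}\label{eq:F}
F(n)=\sum_{j=1}^dc_j\Big(s_q(A_jn)-\frac{q-1}2\,\ell\Big),
\qquad
f(x)=(q-1)\sum_{j=1}^dc_j\psi(A_jx).
\end{equation}
Then $f\in\cV$ and $\int f=0$. Let $N$ be large and
$L=\fl{\ell-\ell^{1/4}}$. For $n<N$, we have
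\[
\sum_{k>L}\{A_jn/q^k\}\le\sum_{k>L}\min(1,A_jq^{\ell-k})=O(\ell^{1/4}),
\]
so $F(n)=f_L(n)+O(\ell^{1/4})$ by \eqref{eq:saw}. The function
$e^{zf_L}$ is positive and has period~$q^L$. Its sum over $n<N$
therefore lies between $\lfloor N/q^L\rfloor$ and $\lceil N/q^L\rceil$
times its sum over one period. Since $N/q^L\to\infty$,
Lemma~\ref{lem:mgf} gives
\begin{equation}\label{eq:main}
\log\E_Ne^{zF}=\tfrac12\sigma^2z^2\ell
+O\big(|z|^3\ell+|z|\ell^{1/4}\big)+o(1),
\end{equation}
uniformly for $|z|\le z_0$.

To evaluate $\sigma^2$, we use Franel's integral \cite{Franel}. It
follows from Parseval's identity and the Fourier series
$-\sum_{m\ge1}\sin(2\pi mx)/(\pi m)$ of~$\psi$: for positive integers
$a$ and~$b$,
\[
\int\psi(ax)\psi(bx)\,dx
=\frac1{2\pi^2}\sum_{\substack{m,m'\ge1\\am=bm'}}\frac1{mm'}
=\frac{\rho(a/b)}{2\pi^2}\sum_{m\ge1}\frac1{m^2}
=\frac{\rho(a/b)}{12}.
\]
Consequently, for $k\ge0$,
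\[
\int f(q^kx)f(x)\,dx=\frac{(q-1)^2}{12}\sum_{i,j}c_ic_j\,\rho(q^kA_i/A_j).
\]
Interchanging $i$ and $j$ shows that the right-hand side is even
in~$k$. Hence $\sigma^2=\bc\Sigma\bc^t$, where $\Sigma$ is the
symmetric matrix \eqref{eq:Sigma}, whose series have terms
$O(q^{-|k|})$. Taking $z=\ell^{-1/2}$ in \eqref{eq:main}, we obtain
\begin{equation}\label{eq:limit}
\lim_{N\to\infty}\E_Ne^{\bc\cdot\bX_N}=e^{\bc\Sigma\bc^t/2}
\qquad\text{for every }\bc\in\mathbb R^d.
\end{equation}

By the Cauchy--Schwarz inequality,
$\E_Ne^{\bc\cdot\bX_N}\,\E_Ne^{-\bc\cdot\bX_N}\ge1$. So $\Sigma$ is
positive semi-definite, and the limit in \eqref{eq:limit} is the moment
generating function of a centred Gaussian vector with covariance
matrix~$\Sigma$. The continuity theorem (\cite{Curtiss}, with the
Cram\'er--Wold device) states that pointwise convergence of moment
generating functions on $\mathbb R^d$ to a finite moment generating
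function implies convergence in distribution. The moments converge as
well, since \eqref{eq:limit} makes every polynomial in $\bX_N$
uniformly integrable.

Finally, if $A_i$ and $A_j$ are coprime to $q$, then
$\rho(q^kA_i/A_j)=q^{-|k|}\rho(A_i/A_j)$. Since
$\sum_{k\in\mathbb Z}q^{-|k|}=\frac{q+1}{q-1}$, this turns
\eqref{eq:Sigma} into \eqref{eq:coprime}.
\end{proof}

\begin{rem}
For composite $q$, formula \eqref{eq:coprime} can fail if one assumes
only that $q\nmid A_j$. For $q=4$ and $(A_1,A_2)=(1,2)$ it would give
$\Sigma_{12}=5/8$, whereas \eqref{eq:Sigma} gives $\Sigma_{12}=1$. The
latter value is easily checked: a base-$4$ digit $b+2b'$ of $n$, with
$b,b'\in\{0,1\}$, contributes $b+2b'$ to $s_4(n)$ and $2b+b'$ to
$s_4(2n)$.
\end{rem}

\section{Divisibility of Catalan-like sequences}\label{sec:cat}

The following theorem sharpens \cite[Theorem~4]{DK}. We exclude the
trivial case $P=0$ and use the convention $v_p(0)=\infty$.

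\begin{theo}\label{thm:cat}
Let $C_1,\dots,C_r$ and $D_1,\dots,D_s$ be two lists of positive
integers which have the same sum and are not rearrangements of each
other. Let $P$ be a non-zero polynomial with integer coefficients, and
let $E_i,F_i$, $1\le i\le t$, be integers. Put
\[
U(n)=\frac{\prod_{i=1}^r(C_in)!}{\prod_{i=1}^s(D_in)!},
\qquad
S(n)=\frac{P(n)}{\prod_{i=1}^t(E_in+F_i)}\,U(n),
\]
and suppose that $S(n)$ is an integer for all large~$n$. Then $r<s$,
and for every prime $p$ and every $\varepsilon>0$ there is a $\delta>0$
such that
\[
v_p\big(S(n)\big)\ge\Big(\frac{s-r}2-\varepsilon\Big)\log_pN
\]
for all but $O(N^{1-\delta})$ integers $n<N$.
\end{theo}

Applying this with $\varepsilon=\frac14$ to each prime factor of $m$,
we obtain the following consequence.

\begin{cor}\label{cor:cat}
Under the same assumptions, for every positive integer $m$ there is a
$\delta>0$ such that $m$ divides $S(n)$ for all but $O(N^{1-\delta})$
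integers $n<N$.
\end{cor}

\begin{exs}
The Catalan numbers, the Fu\ss--Catalan numbers
$\frac1{an+1}\binom{(a+1)n}n$ and the binomial coefficients
$\binom{(a+b)n}{an}$ all have $s-r=1$. The multinomial coefficient
$(an)!/(n!)^a$, $a\ge2$, has $s-r=a-1$. Further examples, from the
enumeration of trees and maps, are listed in~\cite{DK}.
\end{exs}

By Landau's criterion \cite{Landau}, $U(n)$ is an integer for every $n$
exactly when
\[
\Delta(x)=\sum_{i=1}^r\fl{C_ix}-\sum_{i=1}^s\fl{D_ix}
=\sum_{i=1}^s\{D_ix\}-\sum_{i=1}^r\{C_ix\}
\]
is non-negative for all~$x$. In that case the inequality $r<s$ is known
(see Bober \cite{Bober}). Drmota and Krattenthaler expected that the
factor $P(n)$ cannot compensate for a failure of this criterion. A
small addition to Landau's argument confirms this.

\begin{lemma}\label{lem:Landau}
Under the assumptions of Theorem~\ref{thm:cat}, we have $\Delta\ge0$
and $r<s$.
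\end{lemma}

\begin{proof}
The function $\Delta$ is a right-continuous step function of
period~$1$. If it takes a negative value, then it is negative on an
interval $[a,b]$ with $0<a<b<1$. Let $w$ be a large prime. The interval
$[aw,bw]$ contains more than $\deg P$ integers, they are distinct
modulo~$w$, and $P$ is not the zero polynomial modulo~$w$. So one of
them, say $n$, satisfies $w\nmid P(n)$. All $C_in$ and $D_in$ are less
than $w^2$, so \eqref{eq:Leg} gives
\[
v_w\big(P(n)U(n)\big)=\Delta(n/w)<0.
\]
This is impossible, since $P(n)U(n)=S(n)\prod_i(E_in+F_i)$ is an
integer. Hence $\Delta\ge0$.

Cancel the entries common to the two lists, and let $B$ be the largest
one that remains. Then $\Delta(1/B)\ne0$, so $\Delta$ is positive on
some interval. It follows that $\frac{s-r}2=\int\Delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
Take $q=p$, so that $\ell=\log_pN$, and assume $\varepsilon<1$. By
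\eqref{eq:Leg} and the equality of the two sums,
\[
v_p\big(U(n)\big)
=\frac1{p-1}\Big(\sum_{i=1}^ss_p(D_in)-\sum_{i=1}^rs_p(C_in)\Big)
=\frac{s-r}2\,\ell+F(n),
\]
where $F$ has the form \eqref{eq:F}. By Markov's inequality and
\eqref{eq:main}, there is a constant $K$ such that, for $0<z\le z_0$,
the proportion of $n<N$ with $F(n)<-\varepsilon\ell/2$ is at most
\[
e^{-z\varepsilon\ell/2}\,\E_Ne^{-zF}
\le\exp\big((Kz^2-z\varepsilon/2)\ell+O(\ell^{1/4})\big).
\]
For a sufficiently small fixed $z$, this is $O(N^{-\delta})$ with some
$\delta>0$.

It remains to treat the linear factors, if there are any. Let
$k=\lceil\varepsilon\ell/(2t)\rceil$. If $E_i\ne0$, the congruence
$E_in+F_i\equiv0\pmod{p^k}$ has at most $|E_i|$ solutions modulo~$p^k$,
and hence $O(N^{1-\varepsilon/(2t)})$ solutions $n<N$. If $E_i=0$, then
$F_i\ne0$, and there is no solution for large~$N$. For all other $n$,
we have
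\[
\sum_{i=1}^tv_p(E_in+F_i)\le t(k-1)<\varepsilon\ell/2.
\]
Since $v_p(P(n))\ge0$, these two estimates and Lemma~\ref{lem:Landau}
prove the theorem.
\end{proof}

\end{document}
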